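# Symmetry of Bernstein–Sato polynomials beyond free divisors of linear Jacobian type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narváez Macarro proved that $b(s)=\pm b(-s-2)$ for free divisors of linear Jacobian type. We split this equality into two opposite inequalities between multiplicities of roots. One holds for every free divisor, and the other holds, for instance, for every hyperplane arrangement. We obtain the full symmetry for a class of divisors which need be neither free nor tame. We also prove a converse: a free divisor is of linear Jacobian type if and only if the characteristic polynomial of $s$ on $\mathcal D[s]h^s/\mathcal D[s]h^{s+1}$ is symmetric. An explicit free surface shows that this converse fails for the minimal polynomial $b(s)$.

## Introduction

Call a polynomial $p$ *symmetric* if $p(s)=\pm p(-s-2)$. After the work of Granger and Schulze [GS] on prehomogeneous determinants, Narváez Macarro [NM, Theorem 4.1] showed that the Bernstein–Sato polynomial $b(s)$ of a free divisor $D=\{h=0\}$ is symmetric when the logarithmic Spencer complex resolves $\mathcal D[s]h^s$. This happens for free divisors of linear Jacobian type, which are the free divisors satisfying

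> **(H)** $D$ is holonomic in the sense of K. Saito and strongly Euler homogeneous.

We show that freeness and (H) each account for one half of the symmetry. Let $m(\alpha)$ be the multiplicity of $-\alpha$ as a root of $b$. Besides $b$, the minimal polynomial of $s$ on $\mathcal Q=\mathcal D[s]h^s/\mathcal D[s]h^{s+1}$, we use the *characteristic polynomial* $c$. It has the same roots, each counted with the length of its generalized eigenspace in $\mathcal Q$. Our results are the following.

1. Every free divisor satisfies $m(1+a)\le m(1-a)$ for all $a>0$. The opposite inequalities hold under (H) if $b$ has no root $\le-2$, and so for every hyperplane arrangement (Theorem 4.2).
2. Under (H), $b$ is symmetric as soon as $\operatorname{Ext}^q_{\mathcal O}(\Omega^q_h,\mathcal O)=0$ for all $q\ge1$, where $\Omega_h^q$ is the module of relative logarithmic $q$-forms (Theorem 4.1). This contains the theorem of [NM] and also applies to some non-free, non-tame divisors (Example 4.5).
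3. For a tame divisor, any two of the properties "free", "(H)" and "$c$ is symmetric" imply the third (Theorem 4.3).
4. There is a free surface which is not Euler homogeneous, although all its local Bernstein–Sato polynomials are symmetric (Theorem 5.1).

The idea of deriving symmetry from the dual of $\mathcal D[s]h^s$ is that of [NM]. Here we embed this dual in $\mathcal O[s,h^{-1}]h^s$ for arbitrary $h$, and prove its two possible inclusions with $\mathcal D[s]h^s$ separately. Neither inclusion requires a logarithmic resolution.

Maisonobe [Mai] and Bath [B1] extended the theorem of [NM] to several functions and to non-reduced equations, keeping freeness and (H). The closest work without freeness is Bath's [B2], on locally quasi-homogeneous divisors in $\mathbb C^3$. For these, his duality sequence essentially contains Proposition 3.4(b),(c) below, and he deduces partial symmetries of the set of roots. The graded complex in that proposition is a form of Walther's Liouville complex [W]. Del Valle Rodríguez [dV] found a linear free divisor whose $b$ is not symmetric. Sticlaru [St] characterizes free projective plane curves by the symmetry of a pole order spectrum, an analogue of part of result 3.

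Section 1 fixes the conditions on $D$, and §2 sets up the duality. The inclusions are proved in §3 and the symmetry theorems in §4. The surface is constructed in §5, and §6 records what remains open.

## 1. Notations and conditions on the divisor

Let $\mathcal O$, $\mathcal D$, $\operatorname{Der}$ and $\Omega^p$ denote the germs at $0\in\mathbb C^d$, $d\geq2$, of holomorphic functions, differential operators, vector fields and $p$-forms. Let $0\ne h\in\mathcal O$ with $h(0)=0$, and $D=\{h=0\}$. We assume $h$ reduced, except in §2, (3.1) and (4.6). Modules are represented by sheaves on a small ball $X$, in which $dh\ne0$ outside $D$.

The divisor is *free* if $\operatorname{Der}(-\log D)$ is free, and *tame* if $\operatorname{pd}\Omega^q(\log D)\le q$ for all $q$. Free divisors and surfaces in $\mathbb C^3$ are tame.

The divisor is *holonomic* if its logarithmic stratification is locally finite. Equivalently, the symbols of the logarithmic vector fields define a $d$-dimensional subset of $T^*X$ [Sa1]. It is *strongly Euler homogeneous* if at each $p\in D$ there is a germ of vector field $\chi$ with $\chi(h)=h$ and $\chi(p)=0$. Locally quasi-homogeneous divisors, such as hyperplane arrangements, satisfy (H).

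Give $\mathcal D[s]$ the total order filtration, in which $s$ has order one. Its graded ring is $R=\mathcal O[s,\xi]$. Let $I$ be the kernel of
$$R\to\mathcal O[T],\qquad s\mapsto hT,\quad \xi_i\mapsto h'_{x_i}T.$$
It is a prime ideal of height $d$. Let $I_1\subset I$ be the ideal generated by the elements $\sigma(\delta)-(\delta(h)/h)s$ with $\delta\in\operatorname{Der}(-\log D)$. The divisor is of *linear Jacobian type* if $I=I_1$. For free divisors this is equivalent to (H), by [NM, (1.9), (1.11), (1.14), (4.7)].

Put
$$\Theta_p=\{v\in\textstyle\bigwedge^p\operatorname{Der}:\iota_{dh}v=0\},\qquad \Omega_h^q=\ker(dh\wedge:\Omega^{q+1}\to\Omega^{q+2}).$$
Contraction with a volume form gives $\Theta_{d-1-q}\simeq\Omega_h^q$. We have $\Theta_0=\mathcal O$ and $\Theta_d=0$. The partial derivatives of $h$ have no common factor, so $\Theta_{d-1}=\mathcal O\,\iota_{dh}\nu$, where $\nu=\partial_1\wedge\dots\wedge\partial_d$.

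Suppose that $h$ is *Euler homogeneous*, that is, $\chi(h)=h$ for some $\chi\in\operatorname{Der}$. Then $dh\wedge:\Omega^q(\log D)\to\Omega^q_h$ has the section $\zeta\mapsto h^{-1}\iota_\chi\zeta$ and the kernel $h^{-1}\Omega_h^{q-1}$. Thus
$$\Omega_h^q\simeq\Omega^q(\log D)\big/\tfrac{dh}h\wedge\Omega^{q-1}(\log D),\qquad \Omega^q(\log D)\simeq\Omega_h^q\oplus\Omega_h^{q-1}.\tag{1}$$

**(1.1) Definition.** *We say that $h$ satisfies* **(V)** *if it is Euler homogeneous and $\operatorname{Ext}^q_{\mathcal O}(\Omega_h^q,\mathcal O)=0$ for all $q\ge1$.*

By (1), an Euler homogeneous equation of a free divisor satisfies (V).

## 2. Duality for Bernstein lattices

Let $B=\mathcal O[s,h^{-1}]h^s$ and $M=\mathcal D[s]h^s\subset B$. The map $t(a(s)h^s)=a(s+1)h^{s+1}$ is a $\mathcal D$-linear automorphism of $B$ with $ts=(s+1)t$, and $\mathcal Q=M/tM$.

We use the following theorems of Kashiwara [K1]; see also [Y, Proposition 2.3].

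- $M$ is finitely generated over $\mathcal D$. Its characteristic variety is the closure $W$ of $\{(x,\lambda\,dh(x))\}$, which is irreducible of dimension $d+1$.
- For the total order filtration, $\operatorname{gr}M$ has support $V(I)$.
- $\mathcal Q$ is holonomic, and the roots of $b$ are negative rational numbers.

We also use standard facts on a finitely generated $\mathcal D$-module $N$ whose characteristic variety has codimension $\ge j$ ([K1, §2], [Bj]).

- $\operatorname{Ext}^i_{\mathcal D}(N,\mathcal D)$ vanishes unless $j\le i\le d$, and its characteristic variety is contained in that of $N$.
- $\operatorname{Ext}^j_{\mathcal D}(N,\mathcal D)$ has no nonzero submodule of codimension $>j$. We call this *purity*.
- $\operatorname{Ext}^d_{\mathcal D}(N,\mathcal D)$ is holonomic, and its dual is the largest holonomic submodule of $N$.

A *lattice* is a $\mathcal D[s]$-module $N$ with $t^kM\subset N\subset t^{-k}M$ for some $k$. It is finitely generated over $\mathcal D$, with characteristic variety $W$. A quotient $P$ of two nested lattices is holonomic. It decomposes as $P=\bigoplus_{\alpha\in\mathbb Q}P_\alpha$, with $s+\alpha$ nilpotent on $P_\alpha$. We set
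$$\ell(\alpha)=\operatorname{length}_{\mathcal D}\mathcal Q_\alpha,\qquad c(s)=\prod_\alpha(s+\alpha)^{\ell(\alpha)}.$$
The number $m(\alpha)$ is the nilpotency order of $s+\alpha$ on $\mathcal Q_\alpha$.

For $N$ and $P$ as above, define
$$N^\vee=\operatorname{Ext}^{d-1}_{\mathcal D}(N,\mathcal D)^{\rm left},\qquad P^\dagger=\operatorname{Ext}^{d}_{\mathcal D}(P,\mathcal D)^{\rm left}.$$
On both, we let $s$ act as $-1-s^T$, where $s^T$ is the transpose of the given action. Thus $(P^\dagger)_\alpha$ is the holonomic dual of $P_{1-\alpha}$.

**(2.1) Lemma.** *For a lattice $N$, the module $N^\vee$ is canonically a lattice, and*
$$N^{\vee\vee}=N,\qquad (tN)^\vee=t^{-1}N^\vee.$$
*If $N'\subset N$ are lattices, then $N^\vee\subset N'^\vee$ and $N'^\vee/N^\vee\simeq(N/N')^\dagger$.*

**Proof.** The largest holonomic submodule of $N$ is stable under $s$, so it is killed by a nonzero polynomial in $s$. Since $B$ has no $\mathbb C[s]$-torsion, this submodule is zero. Hence $\operatorname{Ext}_{\mathcal D}^i(N,\mathcal D)=0$ for $i\neq d-1$. The $h$-torsion of $N^\vee$ has characteristic variety in $W\cap\{h=0\}$, so it vanishes by purity. Thus $N^\vee\subset N^\vee[h^{-1}]$.

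The standard sequence $0\to N[s]\to N[s]\to N\to0$ gives
$$\operatorname{Ext}^{d-1}_{\mathcal D}(N,\mathcal D)\simeq\operatorname{Ext}^d_{\mathcal D[s]}(N,\mathcal D[s]),$$
with $s^T$ corresponding to $s$. Over $\mathcal D[s,h^{-1}]$, the module $N[h^{-1}]=B$ is resolved by the Koszul complex of the operators $\partial_i-sh'_{x_i}/h$. The top cohomology of the dual complex, as a left module, is $\mathcal O[s,h^{-1}]h^{-s}$. After substituting $-s-1$ for $s$, we obtain
$$N^\vee[h^{-1}]\simeq B,\qquad(\text{the linear form with value $1$ on }\nu)\longmapsto h^{s+1}.\tag{2}$$
A finitely generated submodule of $B$ whose localization is $B$ is a lattice. So $N^\vee$ is a lattice.

The $\mathcal D[s]$-automorphisms of $B$ are the nonzero constants, so isomorphic lattices are equal. Biduality now gives $N^{\vee\vee}=N$. The lattice $tN$ is isomorphic to $N$ with $s$ acting as $s-1$. Its dual is therefore $N^\vee$ with $s$ acting as $s+1$, which is $t^{-1}N^\vee$. The last assertion follows from the long exact sequence of $\operatorname{Ext}$. Q.E.D.

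In particular $t^{-1}M^\vee/M^\vee\simeq\mathcal Q^\dagger$. Since $t$ raises the index $\alpha$ by one,
$$(M^\vee/tM^\vee)_\alpha\ \text{ is the holonomic dual of }\ \mathcal Q_{2-\alpha}.\tag{3}$$
Its length is $\ell(2-\alpha)$, and $s+\alpha$ has nilpotency order $m(2-\alpha)$ on it.

**(2.2) Lemma.** *Let $N$ be a lattice with $tN\subset N$, $N^\vee\subset N$, and $(N/tN)_\alpha=0$ for $\alpha\le0$. Put $E=N/N^\vee$. Then $E_\alpha$ is dual to $E_{1-\alpha}$ and vanishes unless $0<\alpha<1$. For $\alpha<1$ there is an exact sequence of $\mathcal D[s]$-modules*
$$0\to(N^\vee/tN^\vee)_\alpha\to(N/tN)_\alpha\to E_\alpha\to0.$$

**Proof.** By (2.1), $tN^\vee\subset N^\vee$ and $E^\dagger\simeq N^{\vee\vee}/N^\vee=E$. For large $k$, $E$ is a quotient of $N/t^kN$, so $E_\alpha=0$ for $\alpha\le0$. By self-duality, $E_\alpha=0$ also for $\alpha\ge1$. The snake lemma for $t$ gives the exact sequence
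$$\ker(t|E_{\alpha-1})\to(N^\vee/tN^\vee)_\alpha\to(N/tN)_\alpha\to E_\alpha/tE_{\alpha-1}\to0,$$
and $E_{\alpha-1}=0$ for $\alpha<1$. Q.E.D.

**(2.3) Proposition.**

*(a) If $M^\vee\subset M$, then $m(2-\alpha)\le m(\alpha)$ and $\ell(2-\alpha)\le\ell(\alpha)$ for $\alpha<1$. Both are equalities when $(M/M^\vee)_\alpha=0$.*

*(b) If $M\subset M^\vee$, then $b(s)$ divides $\prod_{j=0}^{k-1}b(-s-2-j)$ for large $k$. If moreover $b$ has no root $\le-2$, then $m(2-\alpha)\ge m(\alpha)$ and $\ell(2-\alpha)\ge\ell(\alpha)$ for $\alpha<1$.*

*(c) If $M=M^\vee$, then $b$ and $c$ are symmetric. Conversely, if $c$ is symmetric and one of $M$, $M^\vee$ contains the other, then $M=M^\vee$.*

**Proof.** The inequalities and the equality case follow from (3) and Lemma 2.2, applied to $N=M$ in (a) and to $N=M^\vee$ in (b). For the divisibility, $\mathcal Q$ is a submodule of $M^\vee/tM$, which is a quotient of $M^\vee/t^kM^\vee$ for large $k$. By (3), the stated product kills this last module.

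The first assertion of (c) is immediate from (3). For the second, let $N'\subset N$ be lattices stable under $t$. Computing the length of $(N/tN')_\alpha$ in two ways gives
$$\operatorname{length}(N'/tN')_\alpha-\operatorname{length}(N/tN)_\alpha=\operatorname{length}(N/N')_{\alpha-1}-\operatorname{length}(N/N')_\alpha .$$
Multiply by $\alpha$ and sum over $\alpha$. The right side becomes $\operatorname{length}(N/N')$. When $\{N,N'\}=\{M,M^\vee\}$, the left side becomes $\pm2\sum_\alpha(\alpha-1)\ell(\alpha)$, by (3). This is zero if $c$ is symmetric. Q.E.D.

## 3. Comparison with logarithmic Spencer complexes

**(3.1) Proposition.** *Let $h$ be possibly non-reduced. Let $L\subset\operatorname{Der}$ be a Lie subalgebra which is a free $\mathcal O$-submodule with basis $\delta_1,\dots,\delta_d$. Assume that $\delta_i(h)=a_ih$ with $a_i\in\mathcal O$, and that $\delta_1\wedge\dots\wedge\delta_d=g\nu$ with $g$ dividing $h$. Then $M^\vee\subset M$. In particular, this holds whenever the reduced divisor of $h$ is free.*

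**Proof.** Let $\operatorname{Sp}=\mathcal D[s]\otimes_{\mathcal O}\bigwedge^\bullet L$ be the Spencer complex of the Lie–Rinehart algebra spanned by the $\delta_i-a_is$ [NM, §2]. It is a complex of free modules with an augmentation $\operatorname{Sp}\to M$. After inverting $h$, it becomes the Koszul resolution used in (2). Hence the inclusion $M^\vee\subset B$ factors as
$$M^\vee\to H^d\operatorname{Hom}_{\mathcal D[s]}(\operatorname{Sp},\mathcal D[s])^{\rm left}\to B,$$
where $-s-1$ is substituted for $s$ in the middle term. That term is generated by the class $e$ of the linear form with value $1$ on $g\nu$. By (2), the image of $e$ is $g^{-1}h^{s+1}\in M$.

For the last assertion, take $L=\operatorname{Der}(-\log D)$ and use Saito's criterion. Q.E.D.

**(3.2) Filtered duals.** Let $A$ be $\mathcal D$ or $\mathcal D[s]$, and let $N$ be an $A$-module with a good filtration. Choose a filtered free resolution $\mathcal F\to N$ such that $\operatorname{gr}\mathcal F$ resolves $\operatorname{gr}N$. Filter $\operatorname{Ext}^j_A(N,A)=H^j(\mathcal F^*)$ by means of the dual complex $\mathcal F^*$.

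Wherever $\operatorname{gr}\mathcal F^*$ is exact, the two adjacent differentials of $\mathcal F^*$ are strict, because the filtrations are bounded below. Consequently, if $\operatorname{Ext}^{j-1}_{\operatorname{gr}A}(\operatorname{gr}N,\operatorname{gr}A)=0$, then
$$\operatorname{gr}\operatorname{Ext}_A^j(N,A)\subset\operatorname{Ext}^j_{\operatorname{gr}A}(\operatorname{gr}N,\operatorname{gr}A).$$
Equality holds if the graded $\operatorname{Ext}^{j+1}$ vanishes too.

**(3.3) Proposition.** *If $D$ is free and $M=M^\vee$, then $D$ is of linear Jacobian type.*

**Proof.** Use the notation of (3.1) with $L=\operatorname{Der}(-\log D)$ and $g=h$. Filter $M$ by total order, and filter $\operatorname{Sp}$ by placing $\bigwedge^pL$ in order $p$. Then $\operatorname{gr}\operatorname{Sp}$ is the Koszul complex of the $\sigma(\delta_i)-a_is$. Thus
$$H^d(\operatorname{gr}\operatorname{Sp}^*)=(R/I_1)\,\bar e,$$
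where the symbol $\bar e$ of the form defining $e$ has degree $-d$. Lift the augmentation to a filtered map $\operatorname{Sp}\to\mathcal F$, with $\mathcal F\to M$ as in (3.2). After inverting $h$, both complexes are strict filtered free resolutions of $B$, so this map becomes a filtered homotopy equivalence.

The support $V(I)$ of $\operatorname{gr}M$ is irreducible of codimension $d$. So $\omega=\operatorname{Ext}^d_R(\operatorname{gr}M,R)$ is the first nonzero Ext module, and $I$ is its only associated prime. In particular $\omega$ has no $h$-torsion. Since $I$ kills $\omega[h^{-1}]$, it kills $\omega$. By (3.2), $\operatorname{gr}H^d(\mathcal F^*)\subset\omega$.

Let $u\in H^d(\mathcal F^*)$ correspond to $h^s\in M^\vee$. After inverting $h$, it maps to $e$ and has order $-d$. Its symbol is not $h$-torsion, so $u$ itself has order $-d$. The image of $\sigma(u)\in\omega$ in $(R/I_1)\bar e$ is therefore $a\bar e$ with $a\in\mathcal O$, and inverting $h$ shows that $a=1$. Since $I$ kills $\sigma(u)$, it kills $\bar e$. Hence $I=I_1$. Q.E.D.

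**(3.4) Proposition.**

*(a) Condition (V) implies $M^\vee\subset M$.*

*(b) Condition (H) implies $M\subset M^\vee$.*

*(c) If $D$ is tame and satisfies (H), and $M=M^\vee$, then $D$ is free.*

**Proof.** In all cases $h$ is Euler homogeneous, so $M=\mathcal Dh^s$. Since $dh$ is closed, $\iota_{dh}$ anticommutes with the differential of the Spencer complex $\mathcal D\otimes\bigwedge^\bullet\operatorname{Der}$. Its kernel is a subcomplex
$$S=\mathcal D\otimes_{\mathcal O}\Theta_\bullet,$$
in degrees $-(d-1),\dots,0$, with a surjective augmentation $S\to M$.

Near a point outside $D$, take coordinates with $x_1=h$. There $S$ is the Koszul resolution of $M=\mathcal D/\mathcal D(\partial_2,\dots,\partial_d)$. Put $S^\vee=\operatorname{Ext}^{d-1}_{\mathcal D}(S,\mathcal D)^{\rm left}$. The natural map $\rho:M^\vee\to S^\vee$ thus becomes an isomorphism after inverting $h$, and the inclusion of $M^\vee$ in $B$ factors as
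$$M^\vee\xrightarrow{\rho}S^\vee\xrightarrow{\pi}B.$$

There is a spectral sequence
$$E_1^{p,q}=\operatorname{Ext}^q_{\mathcal O}(\Theta_p,\mathcal O)\otimes_{\mathcal O}\mathcal D\ \Longrightarrow\ \operatorname{Ext}^{p+q}_{\mathcal D}(S,\mathcal D).\tag{4}$$
The term $E_1^{d-1,0}$ is generated by the linear form with value $1$ on $\iota_{dh}\nu$. Its class, tensored with $\nu$ to change sides, is an element $e\in S^\vee$ which does not depend on the generator $\nu$ of $\bigwedge^d\operatorname{Der}$.

We claim that $\pi(e)$ is a nonzero constant multiple of $h^s$. In the coordinates above, $S^\vee=\mathcal D/\mathcal D(\partial_2,\dots,\partial_d)$ with generator $e$. The action of $s$ on $M$ is right multiplication by $x_1\partial_1$. Hence $s^Te=-(x_1\partial_1+1)e$, that is, $se=x_1\partial_1e$. Write $\pi(e)=ah^s$. These relations give $\partial_i a=0$ for all $i$, so $a\in\mathbb C[s]$. Since $ah^s$ generates $B$ outside $D$, $a$ is a nonzero constant.

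(a) Condition (V) says that $E_1^{d-1-q,q}=0$ for $q\ge1$. By (4), $S^\vee=\mathcal De$. Therefore $M^\vee\subset\pi(S^\vee)=M$.

(b) For the order filtration, $G=\operatorname{gr}S$ is $\mathcal O[\xi]\otimes\Theta_\bullet$, with differential the contraction by $\sum\xi_idx_i$. For $\delta\in\Theta_1$, the map $\delta\wedge$ is a homotopy between $\sigma(\delta)$ and zero. So the cohomology of $G$ is supported on
$$\Sigma=V(\sigma(\Theta_1))\subset T^*X,$$
and $\Sigma$ contains the characteristic varieties of the cohomology of $S$.

Let $p\in D$, and let $\chi$ be an Euler field vanishing at $p$. A logarithmic field $\delta$ has the same value at $p$ as $\delta-(\delta(h)/h)\chi$, which kills $h$. Holonomicity of $D$ therefore gives
$$\dim(\Sigma\cap\{h=0\})=d.\tag{5}$$

Complete $S\to M$ to a triangle $K\to S\to M$. The cohomology of $K$ lies in degrees $\le0$ and is supported on $D$, so it is holonomic by (5). Hence $\operatorname{Ext}^j_{\mathcal D}(K,\mathcal D)=0$ for $j<d$, and $\rho$ is an isomorphism. Thus $\pi(e)\in M^\vee$, and $M\subset M^\vee$.

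(c) We first recover the Cohen–Macaulay property established in [W]. Put $R_0=\mathcal O[\xi]$. By tameness and (1), $\operatorname{pd}\Theta_p\le d-1-p$. Hence $\operatorname{Ext}^j_{R_0}(G,R_0)=0$ for $j>d-1$. These modules also vanish for $j<d-1$, since the cohomology of $G$ lies in degrees $\le0$ and $\operatorname{codim}\Sigma=d-1$.

Let $\omega=\operatorname{Ext}^{d-1}_{R_0}(G,R_0)$. Biduality gives $H^i(G)=\operatorname{Ext}^{d-1+i}_{R_0}(\omega,R_0)$, which vanishes for $i<0$. Thus $H^0(G)$ and $\omega$ are Cohen–Macaulay of codimension $d-1$. By (5), they have no $h$-torsion. It follows that $S$ is a strict resolution of $H^0(S)$, and that $H^0(S)$ has no $h$-torsion. So $H^0(S)=M$ and $\operatorname{gr}M=H^0(G)$. This ring is a domain, as one sees after inverting $h$, and $\omega$ is a torsion-free module over it. By (3.2), $\operatorname{gr}M^\vee\simeq\omega$.

Suppose now that $M=M^\vee$, and shift the filtration of $M^\vee$ so that $h^s$ has order zero. The identity $M\to M^\vee$ is then filtered. Its graded map is injective, because $\omega$ is torsion-free. A filtered bijection with injective graded map is a filtered isomorphism. So $\omega$ is cyclic.

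The differential of $G$ vanishes modulo $(\xi)$, and the top Ext module commutes with base change. Hence
$$\omega/(\xi)\omega\simeq\bigoplus_p\operatorname{Ext}^{d-1-p}_{\mathcal O}(\Theta_p,\mathcal O)=\mathcal O\oplus\bigoplus_{q\ge1}\operatorname{Ext}^q_{\mathcal O}(\Omega_h^q,\mathcal O).$$
This module is cyclic, so $\operatorname{Ext}^1_{\mathcal O}(\Omega^1_h,\mathcal O)=0$. Since $\operatorname{pd}\Omega_h^1\le1$, the module $\Omega_h^1$ is free. By (1), $D$ is free. Q.E.D.

## 4. The symmetry theorems

**(4.1) Theorem.** *Let $h$ be a reduced equation of a holonomic, strongly Euler homogeneous divisor. If $\operatorname{Ext}^q_{\mathcal O}(\Omega^q_h,\mathcal O)=0$ for all $q\ge1$, then $M=M^\vee$ and*
$$b(s)=\pm b(-s-2),\qquad c(s)=\pm c(-s-2).$$

**Proof.** Combine (3.4)(a), (3.4)(b) and (2.3)(c). Q.E.D.

**(4.2) Theorem.**

*(a) If $D$ is any free divisor, or if $h$ satisfies (V), then for all $a>0$*
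$$m(1+a)\le m(1-a),\qquad \ell(1+a)\le\ell(1-a).$$

*(b) If $D$ satisfies (H), then $b(s)$ divides $\prod_{j=0}^{k-1}b(-s-2-j)$ for large $k$. If in addition $b$ has no root $\le-2$, then for all $a>0$*
$$m(1+a)\ge m(1-a),\qquad \ell(1+a)\ge\ell(1-a).$$
*These last inequalities hold for every reduced hyperplane arrangement.*

**Proof.** Apply (2.3) to the inclusions in (3.1) and (3.4). For arrangements, all roots of $b$ lie in $(-2,0)$ by a theorem of M. Saito [Sa2]. Q.E.D.

**(4.3) Theorem.** *For a tame divisor $D$, any two of the following properties imply the third:*

*(i) $D$ is free;*

*(ii) $D$ is holonomic and strongly Euler homogeneous;*

*(iii) $c(s)=\pm c(-s-2)$.*

*In particular, a free divisor is of linear Jacobian type if and only if $c$ is symmetric, and a tame hyperplane arrangement is free if and only if $c$ is symmetric.*

**Proof.** Properties (i) and (ii) imply (iii) by (4.1). Assume (i) and (iii). Then $M=M^\vee$ by (3.1) and (2.3)(c). By (3.3), $D$ is of linear Jacobian type, which gives (ii). Finally, assume (ii) and (iii). Then $M=M^\vee$ by (3.4)(b) and (2.3)(c), and (3.4)(c) gives (i). Q.E.D.

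**(4.4) Remark.** The hypotheses of [NM, Theorem 4.1] imply $M\simeq M^\vee$, by [NM, Corollary 3.6]. By (3.3), they imply linear Jacobian type, and hence (H) and (V). So Theorem 4.1 contains that theorem. The next example shows that it is strictly more general.

**(4.5) Example.** Consider the Edelman–Reiner arrangement of fifteen hyperplanes in $\mathbb C^4$,
$$h=\prod_{\emptyset\ne A\subset\{1,2,3,4\}}\ \sum_{i\in A}x_i .$$
It is free outside the origin, and there is a resolution $0\to\mathcal O\to\mathcal O^4\to\Theta_1\to0$ whose first map is given by four linear forms ([MS, §5]; see also [A, Example 3.2]). These forms are independent, since $\Theta_1$ is locally free outside the origin.

Thus $\Omega_h^2\simeq\Theta_1$ has projective dimension one, and $\Omega^3_h$ is free. The module $\Omega_h^1\simeq\Theta_1^*$ is a second syzygy of the residue field $\mathbb C$. Therefore
$$\operatorname{Ext}^1(\Omega_h^1,\mathcal O)=\operatorname{Ext}^3(\mathbb C,\mathcal O)=0,\qquad\operatorname{Ext}^2(\Omega^1_h,\mathcal O)\simeq\mathbb C.$$
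So (V) holds, and $b$ and $c$ are symmetric, although $D$ is neither free nor tame. This also shows that tameness cannot be omitted from (4.3).

The next corollary recovers the reductive case of the theorem of [GS] from the same inclusion of lattices. A common generalization of the two symmetry theorems was asked for in [NM, Question 6.1].

**(4.6) Corollary.** *Under the hypotheses of (3.1), the mean of the roots of $b$, counted with multiplicity, is at least $-1$. Equality holds if and only if $b$ is symmetric. Equality holds for every reductive prehomogeneous determinant, reduced or not.*

**Proof.** The first two assertions follow from (2.3)(a).

Let $h$ be the determinant of the infinitesimal action of a $d$-dimensional reductive subgroup of $\mathrm{GL}_d$ with an open orbit. Then (3.1) applies to the module $L$ spanned by its Lie algebra. Let $h^*$ be the dual relative invariant, which has degree $d$ like $h$. Put $\varphi=\log h$ and $\psi=\log h^*$. It is known that $\nabla\psi\circ\nabla\varphi=\mathrm{id}$, and that $h^*(\partial)h^{s+1}$ is a nonzero constant multiple of $b(s)h^s$ ([Ki, Chapter 2], [Gy, Corollary 2.5.10]).

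Put $\lambda=s+1$, and let subscripts denote derivatives. Then
$$h^{-\lambda}h^*(\partial)h^\lambda=h^*(\nabla\varphi)\Big(\lambda^d+\frac{\lambda^{d-1}}2\sum_{i,j}(\psi_{ij}+\psi_i\psi_j)(\nabla\varphi)\,\varphi_{ij}+\cdots\Big).$$
The sum equals $\operatorname{tr}(\mathrm{id})+\sum x_ix_j\varphi_{ij}=d-d=0$. So the roots of $b$ have mean $-1$. Q.E.D.

## 5. A symmetric free surface which is not Euler homogeneous

In view of (4.3), one might expect a free divisor to be of linear Jacobian type whenever its Bernstein–Sato polynomials at all points are symmetric. This is false. Let
$$\Delta=u_0^2u_3^2-6u_0u_1u_2u_3+4u_0u_2^3+4u_1^3u_3-3u_1^2u_2^2$$
be the discriminant of a binary cubic.

**(5.1) Theorem.** *The germ $h=\Delta(x^{18},\,y+x^{17}z,\,y,\,z^2)$ defines a holonomic free divisor in $(\mathbb C^3,0)$. It is not Euler homogeneous, and hence not of linear Jacobian type. Its Bernstein–Sato polynomials at the origin and at all nearby points are symmetric.*

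**Proof.** Put $\mu=x^{17}z$ and $F=\Delta(x^{18},y+w\mu,y,z^2)$. Then $h=F|_{w=1}$, and we write $h_0=F|_{w=0}$. We have $\chi(F)=72F$, where
$$\chi=x\partial_x+18y\partial_y+9z\partial_z-8w\partial_w .$$
Weights will refer to $\chi$. Near a point $(0,0,0,w_0)$ with $w_0\neq0$, the associated $\mathbb C^*$-action identifies $F$, up to a unit, with $h$ regarded as a function on $\mathbb C^3\times\mathbb C$. Let $\mathfrak m=(x,y,z)$ be the ideal of the $w$-axis.

*Step 1: vector fields.* The following fields kill $\Delta$:
$$\begin{aligned}
n_0&=3u_0\partial_{u_0}+u_1\partial_{u_1}-u_2\partial_{u_2}-3u_3\partial_{u_3},\\
n_1&=u_0\partial_{u_1}+2u_1\partial_{u_2}+3u_2\partial_{u_3},\\
n_2&=3u_1\partial_{u_0}+2u_2\partial_{u_1}+u_3\partial_{u_2}.
\end{aligned}$$
Together with the Euler field, they have determinant a nonzero constant times $\Delta$. With $u_1=y+w\mu$, their meromorphic lifts to the coordinates $(x,y,z,w)$ satisfy
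$$\begin{aligned}
n_0&=\tfrac x6\partial_x-y\partial_y-\tfrac{3z}2\partial_z+\big(\tfrac{2y}\mu-\tfrac w3\big)\partial_w,\\
zn_1&=2zu_1\partial_y+\tfrac{3y}2\partial_z+\big(x-\tfrac{2y}{x^{17}}-2wz-\tfrac{3wy}{2z}\big)\partial_w,\\
x^{17}n_2&=\tfrac{u_1}6\partial_x+z\mu\,\partial_y+\big(\tfrac{2y}z-z-\tfrac{17wu_1}{6x}\big)\partial_w .
\end{aligned}$$
The poles cancel in the combinations
$$\delta_1=zn_1+\big(z+\tfrac34wx^{17}\big)n_0,\qquad\delta_2=\tfrac12\mu n_0,\qquad\delta_3=-x^{17}n_2+\big(x^{17}-\tfrac{17}{12}wx^{16}z\big)n_0 .$$
These are polynomial fields of weights $9,26,17$ which kill $F$. Modulo $\mathfrak m^2$,
$$\delta_1\equiv\big(x-\tfrac73wz\big)\partial_w+\tfrac32y\partial_z,\qquad\delta_2\equiv y\partial_w,\qquad\delta_3\equiv z\partial_w-\tfrac16y\partial_x .\tag{6}$$

The Jacobian of the substitution is $\pm36\mu^2$. Hence $\det(\chi,\delta_1,\delta_2,\delta_3)$ is a nonzero constant times $F$. Step 2 shows that $h_0$, and so $F$, is reduced. By Saito's criterion $F$ defines a free divisor, and the $\delta_i$ form a basis of the fields killing $F$. Thus $h$ also defines a free divisor. Its logarithmic fields vanish at the origin, because the $\delta_i$ vanish on the $w$-axis.

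*Step 2: the singularities outside the axis.* We have $h_0=q(x^{18},y,z^2)$, where
$$q(u_0,y,u_3)=u_0^2u_3^2-6u_0u_3y^2+4(u_0+u_3)y^3-3y^4 .$$
The quartic $q=0$ is the section of the tangent developable of the twisted cubic by a plane meeting the cubic in three distinct points. Its singularities are three ordinary cusps, at $(1:0:0)$, $(0:0:1)$ and $(1:1:1)$. Each of the lines $u_0=0$ and $u_3=0$ meets it in one cusp and, transversally, in one further point. The point $(0:1:0)$ is not on it.

With $y'=y-u_0/2$ we can write $q=u_0^2u_3^2U_1+4u_3y'^3U_2$, where the $U_i$ are polynomials in $u_0/u_3$ and $y/u_3$ with constant term $1$. So along the punctured $z$-axis there are single-valued coordinates $(\tilde x,\tilde y,z)$ with
$$h_0=z^4\tilde x^{36}+z^2\tilde y^3 .\tag{7}$$
Symmetrically, the transversal type along the $x$-axis is $z^4+y^3$. Along the remaining singular curves it is an ordinary cusp. In particular $h_0$ is locally quasi-homogeneous outside the origin.

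Put $r=(|x|^{36}+|y|^2+|z|^4)^{1/36}$ and $\gamma_i=\delta_i(w)$. At $w=0$ we have $(\gamma_1,\gamma_2,\gamma_3)=(x,y,z)$. So near each point of the compact set $\{r=1,w=0\}$, one of the fields $\delta_i/\gamma_i$ analytically trivializes the family $F(\cdot,w)$. By homogeneity, for small $\varepsilon>0$ the $\gamma_i$ have no common zero on
$$U=\{r>0,\ r^8|w|\le\varepsilon\},$$
and on $U$ the slices of $F$ have only the singularities just listed. Scaling the trivialization at $(0,0,1,0)$ shows that the type $x^{36}+y^3$ occurs for $h$ arbitrarily near the origin. Thus $h$ defines a holonomic divisor, and by (4.1) its Bernstein–Sato polynomials are symmetric in a punctured neighbourhood of the origin.

We also need that $h$ and $h_0$ are topologically right equivalent. We use the usual controlled vector field construction of Kuo and Damon. On $U$ put
$$v=\frac{\sum_i\bar\gamma_i|\gamma_i|^{2k_i-2}\delta_i}{\sum_i|\gamma_i|^{2k_i}},\qquad(k_1,k_2,k_3)=(18,1,2).$$
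This field is smooth of weight $8$, with $v(w)=1$ and $v(F)=0$. Along its real flow, $|\dot r|$ is bounded by a constant times $r^9$, by homogeneity and compactness. Trajectories starting with $w\in[0,1]$ and small $r$ therefore extend over all $w\in[0,1]$, and $r$ changes by a bounded factor along them. The time-one map extends to a homeomorphism of $(\mathbb C^3,0)$ carrying $h_0$ to $h$.

*Step 3: only three exponents can break the symmetry.* In this step $M$, $S$, $W$ and $\Sigma$ refer to $F$ on $(\mathbb C^4,0)$, and $E=M/M^\vee$. We use the notation of the proof of (3.4). We have $\Theta_p=\bigwedge^p\Theta_1$, since both modules are reflexive and they agree where $dF\neq0$.

Let $Y=\{x=y=z=0\}\subset T^*\mathbb C^4$, and let $\tau$ be the symbol of $\partial_w$. Every component of $\Sigma=V(\sigma(\delta_1),\sigma(\delta_2),\sigma(\delta_3))$ has dimension at least $5$. By Step 2, the equality (5) holds outside the axis. Hence $\Sigma=W\cup Y$, and the three symbols form a regular sequence.

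By (6), the symbols are combinations of $x,y,z$ with a matrix whose determinant restricts to $\tau^3$ on $Y$. So they generate the ideal of $Y$ at the points of $Y$ where $\tau\ne0$. It follows that
$$W\cap Y\subset\{\tau=0\}.\tag{8}$$
It also follows that $S$ resolves $C=\mathcal D/\mathcal D(\delta_1,\delta_2,\delta_3)$, and that $C$ has characteristic cycle $W+Y$.

The module $S^\vee$ is generated by $e$, with three relations of the form $\delta_i+(\text{function})$. Applying $\pi$ shows that these functions are zero, so $S^\vee\simeq C$. The quotient $S^\vee/\rho(M^\vee)$ has $5$-dimensional characteristic cycle $Y$. It embeds in $\operatorname{Ext}^3_{\mathcal D}(\ker(C\to M),\mathcal D)^{\rm left}$, so by purity it has no nonzero holonomic submodule.

By (6), the coefficients and the divergence of each $\delta_i$ lie in $\mathfrak m$. Thus $\delta_i\in\mathcal D\mathfrak m$, and there is a surjection $S^\vee\to\mathcal D/\mathcal D\mathfrak m$ with $e\mapsto1$. Every nonzero submodule of the target has characteristic variety $Y\not\subset W$, so $\rho(M^\vee)$ maps to zero. Comparing cycles shows that the kernel of
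$$S^\vee/\rho(M^\vee)\to\mathcal D/\mathcal D\mathfrak m$$
is holonomic, hence zero. Therefore $\mathfrak me\subset\rho(M^\vee)$, and $\mathfrak m$ kills the generator $\eta=[F^s]$ of $E$.

By Kashiwara's equivalence, $E$ is the direct image of a $\mathcal D$-module $\mathcal E$ on the $w$-disc, generated by $\eta$. By (8), $\mathcal E$ is a vector bundle with connection. It is nonzero by (3.3), because $\Sigma\ne W$ shows that $F$ is not of linear Jacobian type. So $E$ is nonzero all along the axis. By (4.1), the divisor of $h$ cannot satisfy (H). In view of Steps 1 and 2, this means that $h$ is not Euler homogeneous.

Since $\mathfrak m\eta=0$, we have
$$72s\,\eta=\chi\eta=-(28+8w\partial_w)\eta .$$
If $E_\alpha\ne0$, the nonzero connection $\mathcal E/(s+\alpha)\mathcal E$ has a nonzero holomorphic solution. The image of $\eta$ under it is a nonzero $f\in\mathbb C\{w\}$ with $8wf'=(72\alpha-28)f$. Hence $\alpha\in\frac7{18}+\frac19\mathbb Z_{\geq0}$. By (2.2) the same holds for $1-\alpha$. Thus
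$$\alpha\in\{\tfrac7{18},\tfrac12,\tfrac{11}{18}\}.\tag{9}$$
Now apply (2.3)(a) at $(0,0,0,w_0)$ with $w_0\neq0$ small, where the Bernstein–Sato polynomial of $F$ is that of $h$. For $h$ we obtain $m(2-\alpha)\le m(\alpha)$ for all $\alpha<1$, with equality outside (9).

*Step 4: the three remaining exponents.* Let $\alpha$ be as in (9). The numbers $-(i/36+j/3)$, with $1\le i\le35$ and $j=1,2$, are roots of the Bernstein–Sato polynomial of $x^{36}+y^3$ [Y]. By Step 2, this polynomial divides that of $h$. Taking $j=2$ and $i=34,30,26$ gives $m(2-\alpha)\ge1$. It remains to prove that $m(\alpha)\le1$.

By the Kashiwara–Malgrange theorem [K2, Mal], $\mathcal Q_\alpha$ is a subquotient of the $\mathcal D$-module corresponding to the perverse sheaf $P=\psi_{h,\lambda}\mathbb C[2]$ of nearby cycles with eigenvalue $\lambda=e^{\pm2\pi\sqrt{-1}\alpha}$. The sign depends on conventions and plays no role. The operator $s+\alpha$ corresponds to a nonzero multiple of the logarithm of the unipotent part of the monodromy. So it suffices to show that the monodromy acts on $P$ as a scalar. By Step 2, we may replace $h$ by $h_0$.

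The number $\lambda$ has order $18$ or $2$, while the eigenvalues of $z^4+y^3$ and of the ordinary cusp have order $6$ or $12$. So, outside the origin, $P$ is a shifted local system on the $z$-axis, on which the Milnor monodromy is scalar. Its fibre has a basis given by the forms
$$\tilde x^{i-1}\tilde y^{j-1}d\tilde x\wedge d\tilde y,\qquad 1\le i\le 35,\quad j=1,2,\quad i+12j\equiv\pm36\alpha\pmod{36}.$$
By (7), a loop in the punctured $z$-axis multiplies such a form by $\exp(\pm2\pi\sqrt{-1}(i+6j)/9)$. Since $36\alpha\in\{14,18,22\}$ and $j\in\{1,2\}$,
$$i+6j\equiv\pm36\alpha-6j\not\equiv0\pmod 9.$$
So this local system has no cohomology on a punctured disc.

Let $\kappa$ be the inclusion of the complement of the origin. We have shown that the composite $\kappa_!\kappa^*P\to P\to R\kappa_*\kappa^*P$ is an isomorphism. Hence $P$ is canonically the direct sum of $\kappa_!\kappa^*P$ and a summand supported at the origin. The monodromy is scalar on the first summand. The second is the $\lambda$-part of the cohomology of the Milnor fibre of $h_0$, whose monodromy has finite order because $h_0$ is weighted homogeneous. So the monodromy is scalar on $P$, and $m(\alpha)=m(2-\alpha)=1$. Q.E.D.

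## 6. Open questions

Theorem 4.3 decides when $c$ is symmetric for all free divisors, and for all tame divisors satisfying (H). We do not have a criterion for arbitrary hypersurfaces.

**(6.1) Question.** Under (H), is (V) necessary for the symmetry of $c$? Without tameness, one would have to exclude cancellations in the spectral sequence (4).

**(6.2) Question.** Can a tame divisor which is not free and does not satisfy (H) have a symmetric $c$?
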